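\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Energy conservation with regularity along one hyperplane]{Energy conservation for the incompressible Euler equations with regularity along a single hyperplane}
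\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how much of the velocity gradient has to be controlled in order to exclude anomalous dissipation in an ideal incompressible fluid. We prove that a bounded weak solution satisfies the local energy equality as soon as the restriction of its strain tensor to one fixed hyperplane is integrable. Neither the transversal component nor the transversal derivatives are required to have any regularity. In the plane the assumption involves the single entry $\partial_1u_1$. No subspace of codimension two can replace the hyperplane. If the restricted strain is only a measure, we show that the dissipation is a measure as well, and that it charges neither the approximate continuity points nor the jump points of the velocity. This contains the known results in $L^\infty\cap BV$ and $L^\infty\cap BD$. If the tangential velocity is $BV$ along the hyperplane, the dissipation is further confined to a purely unrectifiable set of shocks of the slices, and it vanishes when the tangential divergence is integrable. The proofs rest on a cancellation in the mixed entries of the Reynolds stress, which appears when the velocity is regularized by a product kernel.
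\end{abstract}

\maketitle

\section{Introduction}
Given an open set $\Omega\subset\R^d$, $d\ge2$, we study distributional solutions of
\begin{equation}\label{E}
\begin{cases}
\partial_tu+\dive(u\otimes u)+\nabla p=0\\
\dive u=0
\end{cases}
\qquad\text{in }\Omega\times(0,T).
\end{equation}
By a weak solution we mean a pair $(u,p)$ in $L^3_\loc\times L^{3/2}_\loc$, or in $L^\infty_\loc\times L^1_\loc$. In both cases the identity
\begin{equation}\label{LEB}
\partial_t\frac{|u|^2}{2}+\dive\left(\left(\frac{|u|^2}{2}+p\right)u\right)=-D[u]
\end{equation}
defines a distribution $D[u]$, introduced by Duchon and Robert \cite{DR00}. The local energy equality is the statement $D[u]=0$.

\subsection{Some background}
Onsager \cite{O49} predicted that one third of a derivative separates the solutions which must conserve energy from those which may dissipate it. Conservation above this threshold was proved in \cite{E94,CET94,DR00} and refined in \cite{CCFS08}. Below it, non-conservative solutions were built by convex integration \cite{DS09,Is18,BDSV19,GR24}.

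At the threshold the energy flux is bounded but has no reason to be small, and conservation has to come from some structure. Shvydkoy \cite{Shv09} treated regular vortex sheets. De Rosa and Inversi \cite{DI24} proved that $D[u]=0$ in $L^\infty_{x,t}\cap L^1_tBV_x$, using the anisotropic kernels that Ambrosio \cite{Am04} employed for the transport equation. De Rosa, Inversi and Nesi \cite{DIN24}, and then Inversi \cite{In25} in full generality, replaced the gradient by its symmetric part. Thus, for bounded solutions, it is enough to control the \emph{longitudinal} increments $e\cdot(u(x+he)-u(x))$ in \emph{all} directions $e$.

Regularity in all directions is, however, far from being necessary. Every bounded measurable shear flow $(V(x_d),0)$ is a conservative solution, and more elaborate rough examples can be found in \cite{BT10}. This leads to the following problem.
\begin{center}
\emph{For which linear subspaces $H\subset\R^d$ does a control on the longitudinal\\ derivatives $\partial_e(u\cdot e)$, $e\in H$, force $D[u]=0$?}
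\end{center}
As far as we know, no positive answer was available for any proper subspace. The closest results we are aware of are the following. Wang, Wei and Ye \cite{WWY25} use incompressibility to weaken the Besov assumption on one component of the velocity. Direction-dependent exponents for the hydrostatic equations appear in \cite{BMT23}. For the Navier--Stokes system with horizontal viscosity, the energy equality is studied in \cite{DW26,YWW26}. There the viscosity provides the horizontal derivatives of \emph{all} components in $L^2$. In the linear theory, vector fields with partial regularity are covered by \cite{LL04,Le04}, under a triangular structure which an Euler flow does not have in general.

\subsection{Main results}
We show that the answer is: exactly those of codimension at most one. Since \eqref{E} is rotation invariant, we take $H=\R^m\times\{0\}$ with $m:=d-1$, and we write
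\[
x=(y,z)\in\R^m\times\R,\qquad u=(v,w)\in\R^m\times\R,\qquad E_yv:=\frac{D_yv+(D_yv)^T}{2}.
\]
We call $y,v$ horizontal and $z,w$ vertical. The \emph{horizontal strain} $E_yv$ encodes precisely the derivatives $\partial_e(u\cdot e)$ with $e\in H$. We denote by $r'$ the exponent conjugate to $r$.

\begin{theorem}[One hyperplane suffices]\label{T:main}
Let $1\le r\le3$ and let $u$ be a weak solution to \eqref{E} such that
\[
u\in L^{2r'}_\loc(\Omega\times(0,T))\qquad\text{and}\qquad E_yv\in L^r_\loc(\Omega\times(0,T)).
\]
Then $D[u]=0$. In particular, this holds if $u$ is bounded and $E_yv\in L^1_\loc$.
\end{theorem}

For a bounded solution the assumption reads
\[
\partial_1u_1\in L^1_\loc\quad\text{if }d=2,\qquad\qquad \partial_1u_1,\ \partial_2u_2,\ \partial_1u_2+\partial_2u_1\in L^1_\loc\quad\text{if }d=3.
\]
It is satisfied by $u=(V(z),0)$ and by $u=(0,W(y))$ for all bounded $V$ and $W$. Hence it implies no isotropic Besov regularity of positive order for any component of $u$. The dimension of $H$ cannot be lowered, for a simple reason.

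\begin{proposition}[Codimension two does not suffice]\label{P:codim2}
Let $H\subset\R^d$ be a subspace with $\dim H\le d-2$. There is a bounded weak solution on $\R^d\times(0,T)$ such that $u\cdot e=0$ and $\partial_eu=0$ for all $e\in H$, and $D[u]\ne0$.
\end{proposition}

We then turn to the critical case in which $E_yv$ is a measure. Below, $S_f$ and $J_f$ are the approximate discontinuity set and the approximate jump set of a function $f$ on $\Omega$ (see Section \ref{S:tools}). Both are defined for any $f\in L^1_\loc$.

\begin{theorem}[Measure horizontal strain]\label{T:BD}
Let $u\in L^\infty(\Omega\times(0,T))$ be a weak solution to \eqref{E} such that $E_yv$ is a Radon measure. Then $D[u]$ is a Radon measure of the form $D_t\otimes dt$ and, for almost every $t$,
\[
|D_t|\le C\|u\|_{L^\infty}^2\,|E_yv(t)|\llcorner\big(S_{u(t)}\setminus J_{u(t)}\big),
\]
where $C$ depends only on $d$.
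\end{theorem}

A field $f\in BD$ satisfies $|Ef|(S_f\setminus J_f)=0$ by \cite[Theorem 6.1]{ACD97}. Thus Theorem \ref{T:BD} contains energy conservation in $L^\infty_{x,t}\cap L^1_tBV_x$ \cite{DI24} and in $L^\infty_{x,t}\cap L^1_tBD_x$ \cite{In25}. Under our assumption, instead, $S_u\setminus J_u$ may well be charged by $E_yv$. This happens when a vortex sheet is displaced from one horizontal slice to another in a merely measurable way, or when $w$ oscillates wildly near it. The next result shows that these situations are harmless if the slices of $v$ are $BV$.

\begin{theorem}[Horizontally $BV$ solutions]\label{T:BV}
Let $u\in L^\infty(\Omega\times(0,T))$ be a weak solution to \eqref{E} such that $D_yv$ is a Radon measure. Let $\Sigma_t$ be the set of points $(y,z)$ such that $v(\cdot,z,t)$ jumps at $y$ or $w(y,\cdot,t)$ jumps at $z$. Then, for almost every $t$,
\begin{itemize}
\item[(i)] $|D_t|\ll|\dive_yv(t)|\llcorner\Sigma_t$;
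\item[(ii)] $|D_t|(\Gamma)=0$ for every countably $\Hm^{d-1}$-rectifiable set $\Gamma\subset\Omega$.
\end{itemize}
In particular, $D[u]=0$ if $\dive_yv\in L^1_\loc$.
\end{theorem}

The last assertion says that it is enough to impose Ambrosio's hypothesis on the horizontal velocity, as a function of the horizontal variables alone. For flows which do not depend on $z$, the component $w$ is a bounded passive scalar, and we get back at once \cite{DI24} for $v$ and the renormalization of $w^2$ from \cite{Am04}.

We stress what is \emph{not} proved. When $E_yv$ has a singular part, our theorems localize the dissipation but do not exclude it in full generality. In particular, we do not know whether purely unrectifiable shocks of the slices can dissipate (see Remark \ref{R:open}).

Since no vertical regularity is needed, flat walls come at almost no cost.

\begin{corollary}[Flows in a channel]\label{C:channel}
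Let $\Omega=\T^m\times(0,1)$ and let $u\in L^\infty(\Omega\times(0,T))$ be a weak solution to \eqref{E} such that $\int_\Omega u(t)\cdot\nabla\psi\,dx=0$ for all $\psi\in C^\infty(\overline\Omega)$ and almost every $t$. Assume either that $E_yv\in L^1(\Omega\times(0,T))$, or that $D_yv$ is a finite measure and $\dive_yv\in L^1(\Omega\times(0,T))$. Then $t\mapsto\int_\Omega|u(x,t)|^2\,dx$ coincides almost everywhere with a constant.
\end{corollary}

Nothing is assumed on the pressure near the walls, in contrast with the criteria for general domains in \cite{BTW19,DN18}. A related condition, the uniform integrability of $\partial_1u_1$ near the boundary, was used in \cite{CEIV17} to prove the inviscid limit towards a smooth Euler flow.

Let us describe the mechanism. The flux of Constantin, E and Titi is $R_\eps:\nabla u_\eps$, with $R_\eps$ the Reynolds stress of the regularization. The diagonal blocks of $R_\eps$ are paired with $E_yv_\eps$ and $\partial_zw_\eps=-\tr E_yv_\eps$, which are controlled. The mixed block is paired with $\partial_zv_\eps+\nabla_yw_\eps$, which may be of size $\eps^{-1}$ everywhere. However, the mixed block is the covariance of a function which is regular in $y$ with a function which is regular in $z$. For a \emph{product} kernel the two variables are independent, so this covariance is of order $\eps$, although neither factor has small increments. This cancellation is of the same nature as that of the div-curl lemma.

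Three further ingredients are needed. First, the horizontal rotation is not controlled by $E_yv$, and we show that it contributes only a divergence which vanishes in the limit. Second, we analyse the flux separately at continuity and jump points, as is done for $BD$ fields in \cite{DIN24,In25}. Third, for Theorem \ref{T:BV} we use that $D[u]$ does not depend on the kernel and flatten the kernel in the direction normal to the sheet, a technique due to \cite{Am04} and applied to \eqref{E} in \cite{DI24}. Here this leaves an error caused by the roughness of $v$ in $z$, which we remove with a trace inequality on the slices.

\subsection{Plan of the paper}
Section \ref{S:tools} contains the notation, the classical results that we use, and two lemmas on functions with measure partial derivatives. In Section \ref{S:BD} we estimate the flux and prove Theorems \ref{T:main} and \ref{T:BD}. Theorem \ref{T:BV} is proved in Section \ref{S:BV}. Proposition \ref{P:codim2} and Corollary \ref{C:channel} are proved in Section \ref{S:last}.

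\section{Notation and preliminary tools}\label{S:tools}

Unless stated otherwise, $C$ denotes a constant depending only on $d$ and on the two profiles $\rho,\chi$ fixed in Section \ref{S:kernels}. Matrices carry the Frobenius norm, and $(D_yv)_{ij}=\partial_{y_j}v_i$. We write $(K)_r$ for the open $r$-neighbourhood of a set $K$, and
\[
\osc_rf(x):=\fint_{B_r(x)}\fint_{B_r(x)}|f(x')-f(x'')|\,dx'\,dx''.
\]
If $f$ is bounded, then $\osc_rf\le2\|f\|_{L^\infty}$ and $\osc_rf\to0$ in $L^1_\loc$ as $r\to0$.

A point $x_0$ is outside $S_f$ if $\fint_{B_r(x_0)}|f-c|\to0$ for some constant $c$. It belongs to $J_f$ if there are values $f^+\ne f^-$ and a unit vector $\nu$ such that
\begin{equation}\label{jump}
\lim_{r\to0}\fint_{B_r(x_0)}|f-f^{x_0}|\,dx=0,\qquad f^{x_0}(x):=f^\pm\ \text{ for }\pm(x-x_0)\cdot\nu>0 .
\end{equation}
The sets $S_f$, $J_f$ and the triple $(f^+,f^-,\nu)$ can be taken Borel \cite[Section 3.6]{AFP00}.

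\subsection{Slicing}\label{S:slicing}
Let $f(\xi,s)$ be locally integrable, and let $\mathcal A$ be a first order operator with constant coefficients in the variables $\xi$ only. If $\mathcal Af$ is a Radon measure, then so is $\mathcal Af(\cdot,s)$ for almost every $s$, and
\begin{equation}\label{slicing}
\mathcal Af=\mathcal Af(\cdot,s)\otimes ds,\qquad|\mathcal Af|=|\mathcal Af(\cdot,s)|\otimes ds .
\end{equation}
This standard fact follows by mollifying in $\xi$ and applying Fatou's lemma in $s$ (compare \cite[Section 3.11]{AFP00}). The singular part with respect to the Lebesgue measure can be computed slice by slice.

In particular, a measure of the form $\partial_ef$ on an open subset of $\R^d$ vanishes on the Borel sets whose projection on $e^\perp$ is $\Hm^{d-1}$-negligible. Since $E_yv$ is determined by finitely many measures $\partial_e(v\cdot e)$, at a fixed time we have
\begin{equation}\label{acH}
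|E_yv|\ll\Hm^{d-1}.
\end{equation}

\subsection{Classical facts}
We use the following results in $\R^k$, $k\ge1$.
\begin{itemize}
\item[(F1)] \emph{Korn--Poincar\'e inequality} \cite[Theorem 3.1]{ACD97}. If $f\in BD(B_1)$, there are $c\in\R^k$ and a skew-symmetric matrix $A$ such that $\int_{B_1}|f(a)-c-Aa|\,da\le C_k|Ef|(B_1)$.
\item[(F2)] \emph{Densities} \cite[Theorems 2.56, 2.83, 3.78 and Proposition 3.92]{AFP00}. Let $f\in BV\cap L^\infty$ and $\Theta(\xi):=\limsup_{r\to0}r^{1-k}|Df|(B_r(\xi))$. At $|Df|$-almost every $\xi$ we have $\Theta(\xi)\le C_k\|f\|_{L^\infty}$, and $\Theta(\xi)>0$ if and only if $\xi\in J_f$.
\item[(F3)] \emph{Rank-one theorem} \cite{Al93}. If $f\in BV$, the density of $Df$ with respect to $|Df|$ has rank one $|D^sf|$-almost everywhere.
\item[(F4)] \emph{Rectifiability of the jump set} \cite{DN21}. For every $f\in L^1_\loc$, the set $J_f$ is covered by countably many Lipschitz hypersurfaces, up to an $\Hm^{k-1}$-negligible set.
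\item[(F5)] \emph{Meyers--Ziemer inequality} \cite{MZ77}. If a measure $\tau\ge0$ satisfies $\tau(B_r(\xi))\le\theta r^{k-1}$ for all $\xi$ and $r$, then $\int|g|\,d\tau\le C_k\theta\int|\nabla g|$ for all $g\in C^\infty_c(\R^k)$. If $\tau$ has a bounded density, by mollification the same holds for compactly supported $g\in BV$.
\end{itemize}

\subsection{Functions with measure partial derivatives}
The first lemma bounds the oscillation of a function in \emph{all} variables, against a singular measure, in terms of its derivatives in \emph{some} of the variables.

\begin{lemma}[Oscillation against a sliced measure]\label{L:osc}
Let $U\subset\R^k\times\R^{d-k}$ be open, with points $x=(\xi,s)$. Let $f\in L^\infty(U)$ be such that $D_\xi f$ is a finite measure, and let $\tau=\tau_s\otimes ds$ be a finite nonnegative measure. Let $K\subset U$ be compact and $\theta\ge0$, and assume that
\[
\limsup_{r\to0}r^{1-k}\tau_s(B_r(\xi))\le\theta\qquad\text{for }\tau\text{-a.e. }(\xi,s)\in K .
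\]
Then
\[
\limsup_{\eps\to0}\int_K\osc_\eps f\,d\tau\le C\theta\,|D_\xi f|(K).
\]
\end{lemma}

\begin{proof}
Fix $\theta'>\theta$. Let $K_j$ be the set of $(\xi,s)\in K$ such that $\tau_s(B_r(\xi))\le\theta'r^{k-1}$ for all $r\le1/j$. Then $\tau(K\setminus K_j)\to0$. Since $\osc_\eps f$ is bounded, it is enough to bound the integral over $K_j$ by $C\theta'|D_\xi f|(K)$ in the limit.

Set $g_h:=|f(\cdot+h)-f|$. Comparing the values of $f$ on $B_\eps(x)$ with those on the slice through $x$, we find
\[
\osc_\eps f(\xi,s)\le C\fint_{B_{2\eps}(0)}\fint_{B^k_\eps(\xi)}g_h(\xi',s)\,d\xi'\,dh .
\]
Let $\tau^\eps_s$ be the convolution in $\R^k$ of the restriction of $\tau_s$ to the slice of $K_j$ with the normalized indicator function of $B_\eps^k$. Then
\begin{equation}\label{osc1}
\int_{K_j}\osc_\eps f\,d\tau\le C\fint_{B_{2\eps}(0)}\int\!\!\int g_h(\xi,s)\,d\tau^\eps_s(\xi)\,ds\,dh .
\end{equation}
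The measure $\tau^\eps_s$ has a bounded density, and $\tau_s^\eps(B_r(\xi))\le C\theta'r^{k-1}$ for every $\xi$ and every $r\le1/(2j)$.

Take $\eps<\delta<1/(2j)$, with $(K)_{5\delta}\Subset U$. Choose a partition of unity $\{\psi_i\}$ in $\R^k$, subordinate to balls of radius $\delta$ with bounded overlap, such that $|\nabla\psi_i|\le C/\delta$. The restriction of $\tau^\eps_s$ to each of these balls satisfies the growth bound for all radii. We apply (F5) to $\psi_ig_h(\cdot,s)$, sum over the balls which meet the support of $\tau_s^\eps$, and integrate in $s$. For $|h|\le2\eps$ this gives
\begin{align*}
\int\!\!\int g_h\,d\tau^\eps_s\,ds&\le C\theta'\left(|D_\xi g_h|\big((K)_{3\delta}\big)+\frac1\delta\|g_h\|_{L^1((K)_{3\delta})}\right)\\
&\le C\theta'\left(2|D_\xi f|\big((K)_{5\delta}\big)+\frac1\delta\|g_h\|_{L^1((K)_{3\delta})}\right).
\end{align*}
The last norm tends to zero as $h\to0$. We insert this in \eqref{osc1} and let first $\eps\to0$ and then $\delta\to0$.
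\end{proof}

\begin{lemma}[Traces from one derivative]\label{L:traces}
Let $f\in L^\infty(U)$ be such that $\partial_ef$ is a Radon measure, and let $\Gamma\subset U$ be a $C^1$ hypersurface transversal to $e$. Then for $\Hm^{d-1}$-a.e. $x_0\in\Gamma$ there are $f^\pm$, possibly equal, such that \eqref{jump} holds with $\nu$ normal to $\Gamma$ at $x_0$.
\end{lemma}

\begin{proof}
Choose coordinates $(\xi,s)$ in which $e$ is the direction of $s$ and, locally, $\Gamma=\{s=g(\xi)\}$. For almost every $\xi$ the function $f(\xi,\cdot)$ is $BV$. Let $f^\pm(\xi)$ be its one-sided limits at $g(\xi)$. For $x_0=(\xi_0,g(\xi_0))$ and small $r$, integration along the lines gives
\[
\int_{B_r(x_0)\cap\{s>g(\xi)\}}|f-f^+(\xi_0)|\,dx\le C_\Gamma\,r\left(|\partial_ef|\big(B_{C_\Gamma r}(x_0)\setminus\Gamma\big)+\int_{B_r(\xi_0)}|f^+-f^+(\xi_0)|\,d\xi\right).
\]
For $\Hm^{d-1}$-a.e. $x_0$ both terms in brackets are $o(r^{d-1})$. For the first one this follows from \cite[Theorem 2.56]{AFP00}, since $|\partial_ef|\llcorner(U\setminus\Gamma)$ does not charge $\Gamma$. For the second one it is Lebesgue's theorem. The other side is analogous. Finally, $B_r(x_0)\cap\{s>g(\xi)\}$ differs from a half ball by a set of volume $o(r^d)$.
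\end{proof}

\subsection{Product kernels and the energy flux}\label{S:kernels}
Fix a radial $\rho\in C^\infty_c(B^m_1)$ and an even $\chi\in C^\infty_c(-1,1)$, both nonnegative and with unit integral. Given a unit vector $n\in\R^m$ and $\kappa\in(0,1]$, set
\[
L:={\rm Id}-(1-\kappa)\,n\otimes n
\]
and define
\[
P^yf(y,z):=\int f(y+\eps La,z)\rho(a)\,da,\qquad P^zf(y,z):=\int f(y,z+\eps b)\chi(b)\,db,\qquad f_\eps:=P^zP^yf .
\]
We refer to this regularization as \emph{the kernel $(n,\kappa)$}. When $\kappa=1$ we speak of \emph{the round kernel}. The value $f_\eps(x)$ depends only on the restriction of $f$ to
\[
Q_\eps(x):=(y+\eps LB^m_1)\times(z-\eps,z+\eps)\subset B_{2\eps}(x),\qquad|Q_\eps(x)|=c_d\,\kappa\eps^d .
\]
We introduce the covariances
\[
R_\eps(f,g):=(fg)_\eps-f_\eps g_\eps,\qquad R^y(f,g):=P^y(fg)-P^yf\,P^yg,\qquad R^z(f,g):=P^z(fg)-P^zf\,P^zg .
\]
The product structure of the kernel gives
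\begin{equation}\label{split}
R_\eps(w,v)=P^zR^y(w,v)+R^z(P^yw,P^yv).
\end{equation}
The first term can be estimated by horizontal increments of $v$, and the second one by vertical increments of $w$.

Let $R_\eps:=(u\otimes u)_\eps-u_\eps\otimes u_\eps$. The energy flux is
\begin{equation}\label{flux}
\Pi_\eps:=R_\eps:\nabla u_\eps=R_\eps(v,v):E_yv_\eps+R_\eps(w,w)\,\partial_zw_\eps+R_\eps(w,v)\cdot G,\qquad G:=\partial_zv_\eps+\nabla_yw_\eps,
\end{equation}
where $R_\eps(v,v)$ is the matrix with entries $R_\eps(v_i,v_j)$. If $u$ is a weak solution, we mollify \eqref{E} in space and multiply by $u_\eps$, as in \cite{CET94}, to get
\[
\partial_t\frac{|u_\eps|^2}{2}+\dive\left(\left(\frac{|u_\eps|^2}{2}+p_\eps\right)u_\eps+R_\eps u_\eps\right)=\Pi_\eps .
\]
Therefore, for every kernel $(n,\kappa)$,
\begin{equation}\label{limit}
\Pi_\eps\to-D[u]\qquad\text{in }\mathcal D'(\Omega\times(0,T)).
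\end{equation}

\section{Solutions with measure horizontal strain}\label{S:BD}

All our statements on $D[u]$ are local. By restricting to a smaller space-time cylinder, we may and will assume that the measures involved are finite. In this section we use the round kernel, except in Definition \ref{D:control} and Lemma \ref{L:time}.

\subsection{The flux at a fixed time}
Let $u=(v,w)$ be a divergence-free field on $\Omega$, independent of time, such that $E_yv$ is a finite measure. Let $\Lambda$ be any bound for $\|u\|_{L^\infty}$, and set
\[
\mu:=|E_yv|,\qquad\sigma:=\partial_zw=-\tr E_yv .
\]
Then $|\sigma|\le\sqrt m\,\mu$. For $\dist(x,\partial\Omega)>2\eps$ we write
\[
o_\eps(x):=\osc_{2\eps}u(x),\qquad\mu_\eps(x):=\eps^{-d}\mu(Q_\eps(x)).
\]

\begin{proposition}[Structure of the flux]\label{P:flux}
We have $\Pi_\eps=\dive H_\eps+F_\eps$, where
\[
|H_\eps|\le C\Lambda\,o_\eps^2\qquad\text{and}\qquad|F_\eps|\le C\Lambda\,o_\eps\,\mu_\eps .
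\]
\end{proposition}

\begin{proof}
We will use $o_\eps\le2\Lambda$ and the elementary bounds
\begin{equation}\label{basic}
|R_\eps|\le C\Lambda o_\eps,\qquad\eps|\nabla u_\eps|\le Co_\eps,\qquad|E_yv_\eps|+|\partial_zw_\eps|+\eps|\nabla E_yv_\eps|\le C\mu_\eps .
\end{equation}
They show that the first two terms in \eqref{flux} can be put in $F_\eps$. It remains to study $R_\eps(w,v)\cdot G$.

1. \emph{The vertical covariance.} For fixed $y$, the total variation of $P^yw(y,\cdot)$ on $(z-\eps,z+\eps)$ is at most $C\eps^{-m}|\sigma|(Q_\eps(x))\le C\eps\mu_\eps$. Hence
\begin{equation}\label{vert}
|R^z(P^yw,P^yv)|\le C\Lambda\,\eps\mu_\eps .
\end{equation}

2. \emph{The horizontal covariance.} By \eqref{slicing} we have $\mu=\mu_{z'}\otimes dz'$ with $\mu_{z'}=|Ev(\cdot,z')|$. Let $A=A(y,z')$ be the skew-symmetric part of $\nabla_yP^yv$, so that $|A|\le C\Lambda/\eps$. For almost every $z'$ we can write
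\begin{equation}\label{korn}
v(y+\eps a,z')=c+\eps Aa+q(a),\qquad\int_{B^m_1}|q|\,da\le C\eps^{1-m}\mu_{z'}(B^m_\eps(y)).
\end{equation}
Indeed, (F1) gives \eqref{korn} with some skew-symmetric $A'$ in place of $A$. Testing that formula against $\nabla\rho$ shows that $\eps|A-A'|$ obeys the same bound as $\int|q|$.

Since $\rho$ is radial, there is $\eta\in C^\infty_c(B_1^m)$ with $\nabla\eta(a)=-a\rho(a)$. Set $\tilde w(y,z'):=\int w(y+\eps a,z')\eta(a)\,da$. Then
\[
\int w(y+\eps a,z')\,a\,\rho(a)\,da=\eps\nabla_y\tilde w(y,z').
\]
Using \eqref{korn} and $\int a\rho(a)\,da=0$, we obtain
\[
R^y(w,v)=\int\big(w(y+\eps a,z')-P^yw\big)\,v(y+\eps a,z')\,\rho(a)\,da=\eps^2A\nabla_y\tilde w+O\big(\Lambda\eps^{1-m}\mu_{z'}(B^m_\eps(y))\big).
\]
Now we apply $P^z$. The error becomes $O(\Lambda\eps\mu_\eps)$. As in Step 1, the total variation of $\nabla_y\tilde w(y,\cdot)$ on $(z-\eps,z+\eps)$ is at most $C\mu_\eps$, and so
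\[
|P^z(A\nabla_y\tilde w)-P^zA\,P^z\nabla_y\tilde w|\le C\Lambda\eps^{-1}\mu_\eps .
\]
Set $W:=P^z\tilde w$ and $B:=P^zA$. The matrix $B$ is the skew-symmetric part of $\nabla_yv_\eps$. Recalling \eqref{split} and \eqref{vert}, we have proved that
\begin{equation}\label{mixed}
R_\eps(w,v)=\eps^2B\nabla_yW+O(\Lambda\eps\mu_\eps),\qquad|W|\le C\Lambda,\qquad|\partial_zW|\le C\mu_\eps .
\end{equation}
Since $|G|\le Co_\eps/\eps$, the contribution of the error in \eqref{mixed} can be put in $F_\eps$.

3. \emph{The rotation.} We sum over horizontal indices $i,j$. As $B$ is skew-symmetric,
\[
B_{ij}\partial_jG_i=B_{ij}\partial_z\partial_j(v_\eps)_i=\tfrac12\partial_z|B|^2,\qquad\partial_jB_{ij}=\partial_j(E_yv_\eps)_{ij}-\partial_i\tr E_yv_\eps .
\]
The first identity yields
\[
\eps^2B_{ij}\,\partial_jW\,G_i=\partial_j\big(\eps^2WB_{ij}G_i\big)-\partial_z\big(\tfrac12\eps^2W|B|^2\big)+\tfrac12\eps^2\,\partial_zW\,|B|^2-\eps^2W(\partial_jB_{ij})\,G_i .
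\]
We take $H_\eps:=\eps^2W\big(B^TG,-\frac12|B|^2\big)$, which satisfies the required bound by \eqref{basic}. The second identity and \eqref{basic} give $|\partial_jB_{ij}|\le C\mu_\eps/\eps$. Together with \eqref{mixed}, this bounds the last two terms by $C\Lambda o_\eps\mu_\eps$.
\end{proof}

Let $V\subset\Omega$ be open and $\varphi\in C^\infty_c(V)$. If $x'\in Q_\eps(x)$, then $o_\eps(x)\le C\osc_{4\eps}u(x')$. Thus Proposition \ref{P:flux} and Fubini's theorem give, for small $\eps$,
\begin{equation}\label{tested}
|\langle\Pi_\eps,\varphi\rangle|\le C\Lambda\|\varphi\|_{L^\infty}\int_{(\operatorname{supp}\varphi)_{2\eps}}\osc_{4\eps}u\,d\mu+C\Lambda^2\int o_\eps|\nabla\varphi|\,dx .
\end{equation}
The last integral vanishes as $\eps\to0$.

\subsection{Freezing the time}
The following notion isolates the only information on $D[u]$ that we need.

\begin{definition}\label{D:control}
A finite signed measure $\lambda$ on $\Omega$ is \emph{controlled by the flux of $u$}, for a given kernel, if
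\[
|\langle\lambda,\varphi\rangle|\le\limsup_{\eps\to0}|\langle\Pi_\eps,\varphi\rangle|\qquad\forall\varphi\in C^\infty_c(\Omega).
\]
\end{definition}

\begin{lemma}\label{L:time}
Let $u$ be a bounded weak solution such that $E_yv$ is a finite measure on $\Omega\times(0,T)$. Then $D[u]=D_t\otimes dt$ is a finite measure. Fix a kernel, and assume that there are $g\in L^1(0,T)$ and a constant $C_0$ such that
\begin{equation}\label{domination}
|\langle\Pi_\eps(t),\varphi\rangle|\le g(t)\|\varphi\|_{L^\infty}+C_0\int\osc_{2\eps}u(t)\,|\nabla\varphi|\,dx
\end{equation}
for almost every $t$, all $\varphi\in C^\infty_c(\Omega)$, and all $\eps$ small enough depending on $\varphi$. Then $D_t$ is controlled by the flux of $u(t)$ for almost every $t$. Condition \eqref{domination} holds for the round kernel.
\end{lemma}

\begin{proof}
By \eqref{slicing} we have $|E_yv|=|E_yv(t)|\otimes dt$, so Proposition \ref{P:flux} applies at almost every time. Together with \eqref{limit}, it gives $|\langle D[u],\phi\rangle|\le C\|u\|_{L^\infty}^2\int|\phi|\,d|E_yv|$ for every space-time test function $\phi$. Hence $D[u]$ is a bounded Borel function times $|E_yv|$, and it has the form $D_t\otimes dt$. For the round kernel, \eqref{domination} follows from \eqref{tested}.

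Assume \eqref{domination} and set $N_t(\varphi):=\limsup_{j\to\infty}|\langle\Pi_{1/j}(t),\varphi\rangle|$. This is a seminorm in $\varphi$, bounded by $g(t)\|\varphi\|_{L^\infty}$. For $\psi\in C^\infty_c(0,T)$, \eqref{limit} and Fatou's lemma give
\[
\left|\int\psi(t)\langle D_t,\varphi\rangle\,dt\right|\le\int|\psi(t)|\,N_t(\varphi)\,dt .
\]
Thus $|\langle D_t,\varphi\rangle|\le N_t(\varphi)$ for almost every $t$. The exceptional set can be chosen the same for a countable family of test functions which is dense in the uniform norm. Both sides are continuous in that norm, so the inequality extends to all $\varphi$.
\end{proof}

\subsection{Continuity points and jump points}
We go back to a time-independent field $u$ as in Proposition \ref{P:flux}. We assume that $\lambda$ is controlled by its flux for the round kernel.

\begin{lemma}[Continuity points]\label{L:cont}
For every compact set $K\subset\Omega$ we have
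\begin{equation}\label{cont}
|\lambda|(K)\le C\Lambda\limsup_{\eps\to0}\int_K\osc_\eps u\,d\mu .
\end{equation}
In particular, $|\lambda|\le C\Lambda^2\mu$ and $|\lambda|(\Omega\setminus S_u)=0$.
\end{lemma}

\begin{proof}
Let $V\supset K$ be open. We take the supremum over $\varphi\in C_c^\infty(V)$ with $|\varphi|\le1$ and use \eqref{tested} to get
\[
|\lambda|(V)\le C\Lambda\limsup_{\eps\to0}\int_K\osc_\eps u\,d\mu+C\Lambda^2\mu(V\setminus K).
\]
Letting $V$ decrease to $K$ proves \eqref{cont}. The last assertions follow by inner regularity and dominated convergence, since $\osc_\eps u\to0$ pointwise outside $S_u$.
\end{proof}

\begin{lemma}[Jump points]\label{L:jump}
We have $|\lambda|(J_u)=0$.
\end{lemma}

\begin{proof}
1. \emph{Flat sheets carry no flux.} Let $x_0\in J_u$ and let $u^{x_0}$ be as in \eqref{jump}. Being a limit of rescalings of $u$, the field $u^{x_0}$ is divergence-free. Hence $a:=u^+-u^-$ is orthogonal to $\nu$. The regularization of $u^{x_0}$ is $u^-+c\,a$, where the scalar $c$ depends only on $x\cdot\nu$. Its Reynolds stress is $c(1-c)\,a\otimes a$, and so its flux is
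\[
c(1-c)|a|^2\,a\cdot\nabla c\equiv0 .
\]

2. \emph{Estimates near a compact piece.} Recall that $|\lambda|\le C\Lambda^2\mu$. By (F4), \eqref{acH} and Egorov's theorem, it is enough to prove $|\lambda|(K)=0$ when $K\subset J_u$ is a compact subset of a Lipschitz hypersurface and
\[
e(r):=\sup_{x_0\in K}\fint_{B_r(x_0)}|u-u^{x_0}|\,dx\to0\qquad\text{as }r\to0 .
\]
Fix $N\ge4$. For small $\eps$, the set $(K)_{N\eps}$ is covered by at most $C_K(N\eps)^{1-d}$ balls $B_{2N\eps}(x_i)$ with $x_i\in K$. On each of them we compare $u$ with $u^{x_i}$. By Step 1 and the trilinearity of the flux,
\[
|\Pi_\eps(x)|\le\frac{C\Lambda^2}{\eps}\fint_{B_{2\eps}(x)}|u-u^{x_i}|,\qquad o_\eps(x)\le\osc_{2\eps}u^{x_i}(x)+2\fint_{B_{2\eps}(x)}|u-u^{x_i}| .
\]
The function $\osc_{2\eps}u^{x_i}$ is supported in a slab of width $4\eps$. Integrating and summing over $i$, we find
\begin{equation}\label{near}
\int_{(K)_{N\eps}}|\Pi_\eps|\,dx\le C_K\Lambda^2N\,e(3N\eps),\qquad\int_{(K)_{N\eps}}o_\eps\,dx\le C_K\,\eps\big(\Lambda+N\,e(3N\eps)\big).
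\end{equation}

3. \emph{Conclusion.} Take $\zeta\in C^\infty_c((K)_{N\eps};[0,1])$ with $\zeta=1$ on $(K)_{2\eps}$ and $|\nabla\zeta|\le C/(N\eps)$. Let $V\supset K$ be open and let $\varphi\in C^\infty_c(V)$ with $|\varphi|\le1$. Proposition \ref{P:flux} gives
\[
\langle\Pi_\eps,\varphi\rangle=\int\Pi_\eps\,\varphi\zeta+\int F_\eps\,\varphi(1-\zeta)-\int(1-\zeta)\,H_\eps\cdot\nabla\varphi+\int\varphi\,H_\eps\cdot\nabla\zeta .
\]
As $\eps\to0$, the first integral vanishes by \eqref{near}, and the third one because $o_\eps\to0$ in $L^1_\loc$. Where $\zeta(x)<1$, the set $Q_\eps(x)$ does not meet $K$. Thus the second integral is at most $C\Lambda^2\mu(V\setminus K)$. By \eqref{near}, the upper limit of the absolute value of the fourth one is at most $C_K\Lambda^3/N$. Therefore
\[
|\lambda|(K)\le|\lambda|(V)\le C\Lambda^2\mu(V\setminus K)+C_K\Lambda^3N^{-1}.
\]
We let $N\to\infty$, and then we let $V$ decrease to $K$.
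\end{proof}

\begin{proof}[Proof of Theorem \ref{T:BD}]
By Lemma \ref{L:time}, for almost every $t$ the measure $D_t$ is controlled by the flux of $u(t)$. Lemmas \ref{L:cont} and \ref{L:jump} give the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
If $r=1$, we apply Theorem \ref{T:BD}. For almost every $t$, the measure $E_yv(t)$ is absolutely continuous, while $S_{u(t)}$ is Lebesgue negligible. Hence $D_t=0$.

Let $1<r\le3$, so that $3\le2r'<\infty$. All the norms below are on compact subsets of space-time. Korn's inequality on the horizontal slices gives $\nabla_yv\in L^r$, and then $\partial_zw\in L^r$. Set
\[
\delta(\eps):=\sup_{|h|\le4\eps}\|u(\cdot+h,\cdot)-u\|_{L^{2r'}},
\]
which tends to zero with $\eps$. We have $\|R_\eps\|_{L^{r'}}\le C\delta(\eps)^2$ and $\|G\|_{L^{2r'}}\le C\delta(\eps)/\eps$.

The covariance $R^y(w,v)$ is an average of products of horizontal increments of $w$ and of $v$. The covariance $R^z(P^yw,P^yv)$ is an average of products of vertical increments of $P^yw$ and of $P^yv$. So \eqref{split} gives, with $\frac1s=\frac1r+\frac1{2r'}$,
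\[
\|R_\eps(w,v)\|_{L^s}\le C\eps\,\delta(\eps)\big(\|\nabla_yv\|_{L^r}+\|\partial_zw\|_{L^r}\big).
\]
By \eqref{flux} and H\"older's inequality, $\|\Pi_\eps\|_{L^1}\le C\delta(\eps)^2\|\nabla_yv\|_{L^r}\to0$. We conclude by \eqref{limit}.
\end{proof}

\section{Horizontally $BV$ solutions}\label{S:BV}

We work again at a fixed time. Let $u=(v,w)$ be divergence-free, with $\|u\|_{L^\infty}\le\Lambda$, and assume that $D_yv$ is a finite measure. We write
\[
\gamma:=|D_yv|,\qquad D_yv=M\gamma,\qquad\sigma=\partial_zw=-(\tr M)\,\gamma .
\]
Note that $|M|=1$ almost everywhere with respect to $\gamma$, and that $\mu\le\gamma$. By \eqref{slicing}, $\gamma=\gamma_z\otimes dz$ and $|\sigma|=|\sigma_y|\otimes dy$. We define the Borel functions
\[
\Theta_v(y,z):=\limsup_{r\to0}r^{1-m}\gamma_z(B^m_r(y)),\qquad\Theta_w(y,z):=|\sigma_y|(\{z\}).
\]
By (F2), the set $\Sigma$ in Theorem \ref{T:BV} agrees with $\{\Theta_v>0\}\cup\{\Theta_w>0\}$ up to a $|\sigma|$-negligible set. We take the latter as its definition. Again by (F2),
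\begin{equation}\label{dens}
\Theta_v\le C\Lambda\qquad\gamma\text{-almost everywhere.}
\end{equation}

\subsection{Flat kernels}
In this subsection $m\ge2$. Given orthogonal unit vectors $a,n\in\R^m$, we set
\[
\beta:=|M-a\otimes n|\,\gamma .
\]
This measure quantifies how far $v$ is from a shear with velocity along $a$ and normal $n$. Since $a\cdot n=0$,
\begin{equation}\label{beta}
|\sigma|\le\sqrt m\,\beta\qquad\text{and}\qquad|D_y(v\cdot n)|=|M^Tn|\,\gamma\le\beta .
\end{equation}

\begin{proposition}\label{P:flat}
For the kernel $(n,\kappa)$, set $\gamma_\eps(x):=\gamma(Q_\eps(x))/(\kappa\eps^d)$ and define $\beta_\eps$ in the same way. Then
\begin{equation}\label{flat}
|\Pi_\eps|\le C\Lambda^2\big(\kappa\gamma_\eps+\kappa^{-1}\beta_\eps\big)+C\Lambda\kappa^{-1}\osc_{2\eps}(v\cdot n)\,\gamma_\eps .
\end{equation}
Moreover, if $\lambda$ is controlled by the flux of $u$ for this kernel, then
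\begin{equation}\label{flat2}
|\lambda|\le C\Lambda^2\big(\kappa+\kappa^{-1}|M-a\otimes n|\big)\gamma .
\end{equation}
\end{proposition}

\begin{proof}
1. \emph{The diagonal blocks.} By \eqref{beta}, $|R_\eps(w,w)\partial_zw_\eps|\le C\Lambda^2\beta_\eps$. Next, $\nabla_yv_\eps$ equals $a\otimes n$ times a scalar bounded by $C\gamma_\eps$, plus a matrix bounded by $C\beta_\eps$. Hence
\[
|R_\eps(v,v):\nabla_yv_\eps|\le C|R_\eps(v\cdot a,v\cdot n)|\,\gamma_\eps+C\Lambda^2\beta_\eps .
\]
The kernel is bounded by $C\kappa^{-1}\eps^{-d}$, and so $|R_\eps(v\cdot a,v\cdot n)|\le C\Lambda\kappa^{-1}\osc_{2\eps}(v\cdot n)$.

2. \emph{The mixed block.} Arguing as for \eqref{vert} and using \eqref{beta}, we get
\[
|R^z(P^yw,P^yv)|\le C\Lambda\,\eps\beta_\eps .
\]
Let $b\in\R^m$ be a unit vector. Since $Ln=\kappa n$ and $L$ is a contraction,
\[
|LD_y(v\cdot b)|=|LM^Tb|\,\gamma\le\kappa|a\cdot b|\,\gamma+\beta .
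\]
On each slice we apply the Poincar\'e inequality in $B^m_1$ to the function $\xi\mapsto v(y+\eps L\xi,z')\cdot b$, and then we integrate in $z'$. This gives
\[
|P^zR^y(w,v\cdot b)|\le C\Lambda\eps\big(\kappa|a\cdot b|\,\gamma_\eps+\beta_\eps\big).
\]
By \eqref{split}, the component of $R_\eps(w,v)$ along $a$ is at most $C\Lambda\eps(\kappa\gamma_\eps+\beta_\eps)$. Its components orthogonal to $a$ are at most $C\Lambda\eps\beta_\eps$.

The kernel has width $\kappa\eps$ in the direction $n$, and width $\eps$ in the directions orthogonal to $n$. The latter include $a$ and the vertical direction. Therefore
\[
|G|\le\frac{C\Lambda}{\kappa\eps},\qquad|G\cdot a|\le|\partial_zv_\eps|+|a\cdot\nabla_yw_\eps|\le\frac{C\Lambda}{\eps}.
\]
It follows that $|R_\eps(w,v)\cdot G|\le C\Lambda^2(\kappa\gamma_\eps+\kappa^{-1}\beta_\eps)$, which proves \eqref{flat}.

3. \emph{Proof of \eqref{flat2}.} Let $K\subset\Omega$ be compact. We integrate \eqref{flat} and argue as in the proof of Lemma \ref{L:cont}, to obtain
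\[
|\lambda|(K)\le C\Lambda^2\big(\kappa\gamma(K)+\kappa^{-1}\beta(K)\big)+C\Lambda\kappa^{-1}\limsup_{\eps\to0}\int_K\osc_\eps(v\cdot n)\,d\gamma .
\]
By \eqref{dens}, Lemma \ref{L:osc} applies with $\xi=y$, $f=v\cdot n$, $\tau=\gamma$ and $\theta=C\Lambda$. Recalling \eqref{beta}, the upper limit is at most $C\Lambda\beta(K)$. Inner regularity concludes the proof.
\end{proof}

\subsection{Localization of the dissipation}

\begin{proof}[Proof of Theorem \ref{T:BV}]
If $m\ge2$, fix a countable dense set of pairs $(a,n)$ of orthogonal unit vectors. We consider the kernels $(n,\kappa)$ with $n$ taken from these pairs and $\kappa^{-1}\in\mathbb N$. Since $\beta\le2\gamma$, estimate \eqref{flat} implies \eqref{domination} for each of them. By Lemma \ref{L:time}, for almost every $t$ the measure $\lambda:=D_t$ is controlled by the flux of $u(t)$ for all these kernels and for the round one. If $m=1$ we only need the round kernel. We fix such a time and drop it from the notation.

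By Lemma \ref{L:cont}, $\lambda\ll\gamma$ and $\lambda$ is concentrated on the Lebesgue negligible set $S_u$. Thus $\lambda\ll\gamma^s$, the singular part of $\gamma$.

1. \emph{The set $\{\tr M=0\}$.} If $m=1$ this set is $\gamma$-negligible, so let $m\ge2$. We apply (F3) on each horizontal slice. At $\gamma^s$-almost every point of $\{\tr M=0\}$, the matrix $M$ is a tensor product of two orthogonal unit vectors. On the other hand, \eqref{flat2} holds for countably many triples $(a,n,\kappa)$. Hence, at $\gamma$-almost every point,
\[
\frac{d|\lambda|}{d\gamma}\le C\Lambda^2\inf_\kappa\ \inf_{(a,n)}\big(\kappa+\kappa^{-1}|M-a\otimes n|\big).
\]
The right-hand side vanishes at the points just described. We deduce that $|\lambda|(\{\tr M=0\})=0$.

2. \emph{The set $\{\tr M\ne0\}\setminus\Sigma$.} Let $K$ be a compact subset of it. We use Lemma \ref{L:osc} twice with $\theta=0$. We first apply it to the components of $v$, with $\xi=y$ and $\tau=\gamma$. Then we apply it to $w$, with $\xi=z$ and $\tau=|\sigma|$. This gives
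\[
\int_K\osc_\eps v\,d\gamma\to0\qquad\text{and}\qquad\int_K\osc_\eps w\,d|\sigma|\to0 .
\]
On $K$ we have $\gamma\ll|\sigma|$, and $\osc_\eps w$ is bounded. So the second limit holds also with $\gamma$ in place of $|\sigma|$. Since $\mu\le\gamma$, \eqref{cont} yields $|\lambda|(K)=0$.

By Steps 1 and 2, $\lambda$ is concentrated on $\{\tr M\ne0\}\cap\Sigma$, where $\gamma\ll|\sigma|=|\dive_yv|$. This proves (i). If $\dive_yv\in L^1$, then $\lambda$ is both absolutely continuous and singular with respect to the Lebesgue measure, and hence it vanishes.

3. \emph{Rectifiable sets.} By \eqref{acH}, to prove (ii) we may assume that $\Gamma$ is a $C^1$ hypersurface, with unit normal $\nu=(\nu_y,\nu_z)$. We use the area formula and the remark on projections in Section \ref{S:slicing}.

The set $\Gamma\cap\{\nu_z=0\}$ has negligible projection along the vertical direction. Thus it is negligible for $|\partial_zw|=|\sigma|$. The set $\Gamma\cap\{\nu_y=0\}$ has negligible projection along every horizontal direction. Thus it is negligible for each $|\partial_{y_i}v_i|$, and hence for $|\sigma|$. By (i), neither set is charged by $\lambda$.

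Near any other point, $\Gamma$ is transversal both to the vertical direction and to some horizontal direction. Lemma \ref{L:traces} then applies to $w$ and to $v$, respectively. So $\Hm^{d-1}$-almost every such point lies in $J_u$ or outside $S_u$. By \eqref{acH} and Lemmas \ref{L:cont} and \ref{L:jump}, we conclude that $|\lambda|(\Gamma)=0$.
\end{proof}

\begin{remark}[The remaining case]\label{R:open}
The set left by Theorem \ref{T:BV} can be non-trivial for a divergence-free field. Let $d=2$, let $g$ be a measure preserving bijection of $(0,1)$, and set
\[
v(y,z):=\mathbf 1_{\{y>g(z)\}},\qquad w(y,z):=-\mathbf 1_{\{z>g^{-1}(y)\}} .
\]
Then $\partial_yv=-\partial_zw$ is a probability measure on the graph of $g$, and it is concentrated on $\Sigma$. If $g$ is almost nowhere approximately differentiable, this measure vanishes on every rectifiable curve. We do not know whether a solution of \eqref{E} can dissipate energy on a set of this kind.
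\end{remark}

\section{Optimality and flat boundaries}\label{S:last}

\begin{proof}[Proof of Proposition \ref{P:codim2}]
Up to a rotation, $H\subset\{x_1=x_2=0\}$. By De Lellis and Sz\'ekelyhidi \cite{DS09}, there is a non-zero weak solution $(\bar u,\bar p)$ in two dimensions which is bounded and compactly supported in space and time. After a scaling and a translation, its support lies in $\R^2\times(0,T)$. Set
\[
u(x,t):=(\bar u(x_1,x_2,t),0),\qquad p(x,t):=\bar p(x_1,x_2,t).
\]
Then $u\cdot e=0$ and $\partial_eu=0$ for all $e\in H$. If $D[u]=0$, then $D[\bar u]=0$. By \eqref{LEB} the kinetic energy of $\bar u$ would then be constant in time, hence zero, which is a contradiction.
\end{proof}

For the channel we combine a reflection, as in \cite{RRS16}, with a boundary corrector of Kato's type \cite{Ka84}. The point is to show that the walls exert no tangential force on the fluid.

\begin{proof}[Proof of Corollary \ref{C:channel}]
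Extend $u$ to the torus $X:=\T^m\times(\R/2\mathbb Z)$, with $v$ even and $w$ odd in $z$. The extension is divergence-free by the boundary condition. By \eqref{slicing}, its horizontal derivatives do not charge the walls, so it satisfies the same assumptions on $X\times(0,T)$. In particular $\partial_zw\in L^1$. Being odd across $z=0$, the function $w$ vanishes there along almost every vertical line. Therefore
\begin{equation}\label{wall}
\frac1\delta\int_0^T\!\!\int_{\{0<z<\delta\}}|w|\,dx\,dt\le\int_0^T\!\!\int_{\{0<z<\delta\}}|\partial_zw|\,dx\,dt\to0\qquad\text{as }\delta\to0,
\end{equation}
and the same holds at $z=1$.

We claim that
\begin{equation}\label{weak}
\int_0^T\!\!\int_X\big(u\cdot\partial_t\varphi+u\otimes u:\nabla\varphi\big)\,dx\,dt=0
\end{equation}
for all divergence-free $\varphi=(\varphi',\varphi_d)\in C^\infty_c(X\times(0,T))$. By symmetry we may assume that $\varphi'$ is even and $\varphi_d$ is odd in $z$, and we may integrate over $\Omega$ only.

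Set $\Phi:=\int_0^z\varphi'\,dz'$. Since $\varphi_d=0$ at $z=0$, we have $\varphi=(\partial_z\Phi,-\dive_y\Phi)$. Take $\zeta\in C^\infty_c([0,1))$ equal to $1$ near $0$, and define
\[
c_\delta:=\Big(\partial_z\big(\zeta(z/\delta)\Phi\big),\,-\dive_y\big(\zeta(z/\delta)\Phi\big)\Big).
\]
This field is divergence-free, is supported in $\{z<\delta\}$, and equals $\varphi$ near $z=0$. The function $\Phi$ and its derivatives in $y$ and $t$ are $O(z)$. Hence all the first derivatives of $c_\delta$ are bounded uniformly in $\delta$, except for the vertical derivative of its horizontal part, which is $O(1/\delta)$. In $u\otimes u:\nabla c_\delta$ this entry is multiplied by $vw$. By \eqref{wall}, the contribution of $c_\delta$ to \eqref{weak} tends to zero with $\delta$.

We build a second corrector at $z=1$ in the same way. Subtracting both from $\varphi$ gives a divergence-free field with compact support in $\Omega\times(0,T)$, for which the integral vanishes by \eqref{E}. This proves \eqref{weak}.

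Thus $u$ is a weak solution on $X\times(0,T)$, with pressure $(-\Delta)^{-1}\dive\dive(u\otimes u)\in L^\infty_tL^2_x$. Theorem \ref{T:main} or Theorem \ref{T:BV} gives $D[u]=0$ on $X\times(0,T)$. Testing \eqref{LEB} with functions of time only, we see that $\int_X|u|^2\,dx=2\int_\Omega|u|^2\,dx$ is constant.
\end{proof}

\end{document}
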